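\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\A {\mathfrak{A}}
\def\SS {\mathfrak{S}}
\def\P {\mathbb{P}}
\def\Q {\mathbb{Q}}
\def\C {\mathbb{C}}

\title{Icosahedral quartic double solids and reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheltsov, Przyjalkowski and Shramov on $\A_5$-birational superrigidity of quartic double solids.
\end{abstract}

\sloppy

\maketitle

\section{Introduction}
\label{section:intro}

A rational $G$-Mori fiber space of dimension three determines a conjugacy class of subgroups of the Cremona group $\mathrm{Cr}_3(\C)$, and equivariant birational rigidity is one of the main ways to tell such classes apart. For the icosahedral group $\A_5$, this approach is developed in the book \cite{CS}.

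In \cite{CPS}, Cheltsov, Przyjalkowski and Shramov considered double covers of $\P^3$ branched over the quartics invariant under the four-dimensional irreducible representation of $\A_5$. Their main result \cite[Theorem~4.2]{CPS} says that all these threefolds are $\A_5$-birationally superrigid, except for the one with five nodes. The one with fifteen nodes is rational, and so it yields an icosahedral subgroup of $\mathrm{Cr}_3(\C)$. Further results on equivariant rigidity of quartic double solids were obtained in \cite{Avilov19,Avilov22,Kummer}. We know of no other proof of the theorem; for instance, \cite{Avilov19} quotes the original one.

That proof depends on a detailed knowledge of the action, much of it taken from \cite{CS}. It classifies the invariant curves of degree less than eight by means of the invariant quadric and the Clebsch cubic, studies the quartics containing these curves, and constructs an isolating linear system for each type of orbit. The invariant class group is computed case by case.

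In this paper, we prove the same result (Theorem~\ref{theorem:main}) without classifying curves or orbits. The action of $\A_5$ extends to the reflection group $\SS_5$, and the quotient of the threefold by $\SS_5$ is a weighted projective space. Hence the sum of an $\A_5$-invariant divisor and its mirror image is proportional to the hyperplane class. On the other hand, the two summands agree along the mirror. Applied on the threefold, these two observations compute the invariant class group in all cases at once. Applied on an anticanonical surface, they exclude all curves as non-canonical centers. To exclude a point, we use only four points of its orbit. The class group computation also settles a disagreement in the literature about the fifteen-nodal threefold, see Remark~\ref{remark:literature}.

Several ingredients come from \cite{CPS}: the use of the Noether--Fano inequality, the restriction to a pencil of $K3$ surfaces followed by intersection with a residual curve, the conics through four nodes, and the twisted cubics through five nodes. However, we use no statement proved there. Apart from Hashimoto's list of singular quartics (Proposition~\ref{proposition:Hashimoto}), we rely only on general results of birational geometry. Quotients of invariant surfaces by reflection groups and their subgroups are studied in \cite{BS}, and related class group computations for $\SS_6$ can be found in \cite{CKS}. We work over $\C$.

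\section{Hashimoto's pencil and the action of $\SS_5$}
\label{section:pencil}

Let $\SS_5$ permute the coordinates $x_0,\ldots,x_4$ of $\C^5$, and write $F_i=x_0^i+\ldots+x_4^i$. The hyperplane $W_4=\{F_1=0\}$ is an irreducible representation of $\A_5$. Put $\P^3=\P(W_4)$. We call the ten planes $x_a=x_b$ in $\P^3$ \emph{mirrors}. Let $\Sigma_5$ be the $\A_5$-orbit of $[-4:1:1:1:1]$, and let $\Sigma_{10}$, $\Sigma_{10}^\prime$, $\Sigma_{15}$ be the $\A_5$-orbits of
\begin{equation}
\label{equation:nodes}
[0:1:0:-1:0],\quad [-2:3:-2:3:-2],\quad [-1:1:0:1:-1].
\end{equation}
The subscripts are the lengths of the orbits. All four sets are $\SS_5$-invariant. For $\lambda\in\C$, let $S(\lambda)\subset\P^3$ be the quartic $F_4=\lambda F_2^2$.

\begin{proposition}[{\cite[Proposition~3.1]{Hashimoto}}]
\label{proposition:Hashimoto}
The surface $S(\lambda)$ is smooth unless $\lambda$ equals $\frac{13}{20}$, $\frac{1}{2}$, $\frac{7}{30}$, or $\frac{1}{4}$. For these values its singular locus is $\Sigma_5$, $\Sigma_{10}$, $\Sigma_{10}^\prime$, or $\Sigma_{15}$, respectively, and consists of nodes.
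\end{proposition}

Fix $\lambda$, and let $X\subset\P(1,1,1,1,2)$ be the hypersurface
\begin{equation}
\label{equation:X}
w^2=F_4-\lambda F_2^2.
\end{equation}
Let $\tau\colon X\to\P^3$ be the double cover, let $\iota$ be its Galois involution, and let $H$ be the pull-back of the class of a plane. Then $-K_X\sim 2H$ and $H^3=2$. The singular points of $X$ are nodes lying over those of $S(\lambda)$. We denote the four singular threefolds by $X_5$, $X_{10}$, $X_{10}^\prime$, and $X_{15}$. The group $\SS_5$ acts on $X$ by permuting the $x_i$ and fixing $w$. This extends the only lift to $X$ of the action of $\A_5$. A transposition fixes the preimage of its mirror pointwise.

Let $\mathcal{P}\subset|2H|$ be the pencil of surfaces $\alpha w=\beta F_2$. Each of them is $\SS_5$-invariant.

\begin{lemma}
\label{lemma:pencil}
Every surface $Y\in\mathcal{P}$ is irreducible. If it is singular, then its singular points are nodes and form an $\A_5$-orbit of length $5$, $10$, or $15$.
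\end{lemma}

\begin{proof}
If $\alpha\ne 0$, then $\tau$ identifies $Y$ with $S(\lambda+\beta^2/\alpha^2)$, and Proposition~\ref{proposition:Hashimoto} applies. If $\alpha=0$, then $Y$ is the double cover of a smooth quadric branched over the curve $F_2=F_4=0$, so it suffices to see that this curve is smooth. At a singular point, Lagrange multipliers give $x_i^3=px_i+q$ for all $i$. Thus the $x_i$ take either two values, or three values with zero sum. Together with $F_1=0$, this forces the point to be real, which is incompatible with $F_2=0$.
\end{proof}

\begin{lemma}
\label{lemma:symmetric}
Let $V$ be either $X$ or a surface in $\mathcal{P}$. Let $\Delta$ be a reduced divisor on $V$ whose components form one $\SS_5$-orbit. Then $e\Delta\sim kH\vert_V$ for some integers $e\geqslant 1$ and $k\geqslant 2$. If some point of $\Delta$ has trivial stabilizer in $\SS_5$, then one can take $e=1$.
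\end{lemma}

\begin{proof}
One has $\C[W_4]^{\SS_5}=\C[F_2,F_3,F_4,F_5]$. Equation~\eqref{equation:X} eliminates $F_4$, so the quotient of the affine cone over $X$ by $\SS_5$ is the affine space with coordinates $w,F_2,F_3,F_5$. For a surface in $\mathcal{P}$, the quotient is the hyperplane $\alpha w=\beta F_2$ in this space. In both cases the image of the cone over $\Delta$ is an irreducible hypersurface in an affine space whose coordinates have degrees at least two. It is defined by an irreducible weighted homogeneous polynomial of some degree $k\geqslant 2$, which cuts out a multiple $e\Delta$ on $V$. The last assertion holds because the quotient map is \'etale at points with trivial stabilizer.
\end{proof}

\begin{lemma}
\label{lemma:free}
Let $Z\subset X$ be an $\A_5$-invariant curve with fewer than ten irreducible components. Then all but finitely many points of $Z$ have trivial stabilizer in $\SS_5$.
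\end{lemma}

\begin{proof}
Otherwise a component $C$ of $\tau(Z)$ lies in a projectivized eigenspace of a permutation of prime order. Then either $C$ lies in a mirror, or it is one of the fifteen lines $x_a+x_b=x_c+x_d=0$, where the indices are distinct. If $C$ lies in two mirrors, then it is one of the ten lines $x_a=x_b=x_c$, or one of the fifteen lines $x_a-x_b=x_c-x_d=0$. The group $\A_5$ is transitive on each of these three sets of lines, and on the ten mirrors. So, whether $C$ is one of these lines or lies in exactly one mirror, its orbit consists of at least ten curves. This is a contradiction.
\end{proof}

\section{The invariant class group}
\label{section:class-group}

Let $f\colon\widetilde{X}\to X$ be the blow up of the nodes, and let $E$ be the sum of the exceptional quadrics. If $X$ is smooth, then $\widetilde{X}=X$ and $E=0$. We write $H$ also for $f^*H$.

\begin{theorem}
\label{theorem:class-group}
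One has $\mathrm{Cl}(X)^{\A_5}\otimes\Q=\Q H$. Thus $X$ is an $\A_5$-Mori fiber space over a point.
\end{theorem}

\begin{proof}
The space $N=\mathrm{Pic}(\widetilde{X})^{\A_5}\otimes\Q$ surjects onto $\mathrm{Cl}(X)^{\A_5}\otimes\Q$. All transpositions act on $N$ by the same involution $\sigma$, which commutes with $\iota$. So it is enough to show that $f_*A\in\Q H$ for every common eigenvector $A\in N$. If $\iota A=A$, then $f_*A$ is pulled back from $\P^3$. If $\sigma A=A$, then $f_*A$ is represented by an $\SS_5$-invariant $\Q$-divisor, and Lemma~\ref{lemma:symmetric} applies. We claim that $\iota A=\sigma A=-A$ implies $A=0$.

Let $R\subset\widetilde{X}$ be the proper transform of the surface $w=0$, and let $T$ be the sum of the proper transforms of the ten surfaces $x_a=x_b$. Every irreducible curve $C\subset R\cup T$ is fixed by $\iota$ or by a transposition, so that $A\cdot C=-A\cdot C$. Hence $A$ is numerically trivial on $R$ and on $T$. Furthermore,
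$$
R\sim 2H-E,\qquad T\sim 10H-cE,
$$
where $c$ is the number of mirrors through a node. For $\Sigma_5$, $\Sigma_{10}$, $\Sigma_{10}^\prime$, $\Sigma_{15}$ this number is $6$, $3$, $4$, $2$, respectively. Since it is never $5$, both $H$ and $E$ are rational linear combinations of $R$ and $T$; this is also true when $E=0$. The same then holds for the ample divisor $L=lH-E$, where $l\gg 0$. Therefore
$$
A\cdot L^2=A^2\cdot L=0.
$$
By the Hodge index theorem, $A$ is numerically trivial. As $H^1(\widetilde{X},\mathcal{O}_{\widetilde{X}})=0$, we get $A=0$.
\end{proof}

\begin{remark}
\label{remark:literature}
The following comments on $X_{15}$ are not used later. In \S3 of the arXiv version of \cite{CPS}, this case is treated by claiming that an involution in $\A_5$ fixing a node interchanges the rulings of the exceptional quadric. In fact, such an involution preserves a local equation of $X$ and acts on the Zariski tangent space with eigenvalues $1,1,-1,-1$. So it preserves both rulings, and a global argument is needed.

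In the opposite direction, it is asserted in \cite[\S3]{Avilov19} that the invariant class group of $X_{15}$ has rank greater than one, both for $\A_5$ and for the above action of $\SS_5$. Theorem~\ref{theorem:class-group} shows that this is not so. The assertion rests on taking the root system associated with $\mathrm{Cl}(X_{15})$ to be $\mathrm{D}_5$. However, this system is orthogonal to a subsystem $\mathrm{A}_2\subset\mathrm{E}_7$, and the roots orthogonal to $\mathrm{A}_2$ form a system of type $\mathrm{A}_5$.
\end{remark}

\section{$\A_5$-birational superrigidity}
\label{section:superrigidity}

Recall that $X$ is \emph{$\A_5$-birationally superrigid} if every $\A_5$-birational map from $X$ to an $\A_5$-Mori fiber space is an isomorphism. In this section we prove the following.

\begin{theorem}[{\cite[Theorem~4.2]{CPS}}]
\label{theorem:main}
If $X\ne X_5$, then $X$ is $\A_5$-birationally superrigid. The threefold $X_5$ is not.
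\end{theorem}

Since $X_{15}$ is rational by \cite[Theorem~8.1]{Prokhorov}, one recovers the application given in \cite{CPS}.

\begin{corollary}
The subgroup $\A_5\subset\mathrm{Cr}_3(\C)$ defined by $X_{15}$ is not conjugate to a subgroup defined by any other rational $\A_5$-Mori fiber space.
\end{corollary}

We need two standard results, which we state for our threefold. Let $\mathcal{D}$ be an $\A_5$-invariant mobile linear system on $X$. By Theorem~\ref{theorem:class-group}, one has $\mathcal{D}\sim_{\Q}nH$ for some $n>0$. The first result is the Noether--Fano inequality, valid for every $G$-Mori fiber space over a point.

\begin{theorem}[{\cite[Corollary~3.3.3]{CS}}]
\label{theorem:NF}
If the pair $(X,\frac{2}{n}\mathcal{D})$ is canonical for every such $\mathcal{D}$, then $X$ is $\A_5$-birationally superrigid.
\end{theorem}

The second result is local and does not involve the group. For its first two parts see \cite[Lemma~2.4.4 and Theorem~2.5.2]{CS}; for the third see \cite[Theorem~3.10]{Corti} or \cite[Theorem~1.7.20]{Cheltsov}.

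\begin{theorem}
\label{theorem:local}
Let $C\subset X$ be the center of an exceptional divisor with negative discrepancy with respect to $(X,\frac{2}{n}\mathcal{D})$, and let $D_1,D_2\in\mathcal{D}$ be general.
\begin{itemize}
\item[(i)] If $C$ is a curve, then $\mathrm{mult}_C(D_1)>\frac{n}{2}$.
\item[(ii)] If $C$ is a smooth point of $X$, then $\mathrm{mult}_C(D_1\cdot D_2)>n^2$.
\item[(iii)] If $C$ is a node, then the exceptional quadric over $C$ has coefficient greater than $\frac{n}{2}$ in $f^*D_1$.
\end{itemize}
\end{theorem}

The next lemma takes the place of the classification of invariant curves.

\begin{lemma}
\label{lemma:mirror}
Let $Z\subset X$ be a reduced curve whose components form one $\A_5$-orbit, and suppose that $d=H\cdot Z<8$. Let $Z^\prime$ be its image under the transposition $(0\,1)$. Then $Z$ and $Z^\prime$ have no common components and lie on a surface $Y\in\mathcal{P}$. On this surface one has
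$$
Z+Z^\prime\sim kH\vert_Y\ \text{ with }\ k\geqslant 2,\qquad Z\cdot Z^\prime\geqslant 2d.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:free}, the curve $Z$ contains an $\A_5$-orbit of length $60$. A surface $Y\in\mathcal{P}$ through one point of this orbit contains the whole orbit. Since $Y\cdot Z=2d<60$, it contains a component of $Z$, and hence all of $Z\cup Z^\prime$.

By Lemma~\ref{lemma:symmetric}, the reduced curve $Z\cup Z^\prime$ is linearly equivalent to $kH\vert_Y$ with $k\geqslant 2$. Its degree is $4k\geqslant 8$, so $Z\ne Z^\prime$. Being different $\A_5$-orbits of irreducible curves, $Z$ and $Z^\prime$ have no common components. Thus $d=2k$ is even, so that $d\leqslant 6$. It remains to show that $Z\cdot Z^\prime\geqslant 12$.

Consider the action of $\A_5$ on the normalization $\widehat{Z}$ of $Z$. By Lemma~\ref{lemma:free}, the stabilizer of a point of $\widehat{Z}$ acts faithfully on the component through this point, and so it is cyclic. Hence all orbits in $\widehat{Z}$ have length $12$, $20$, $30$, or $60$.

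Choose a point $P\in Z$ with $x_0=x_1$. It is fixed by $(0\,1)$, so $Z$ and $Z^\prime$ have the same number $b\geqslant 1$ of branches at $P$. If the $\A_5$-orbit of $P$ has length $r$, then its preimage in $\widehat{Z}$ is an invariant set of $rb$ points. This gives $rb\geqslant 12$. It also gives $b\geqslant 2$ if $P$ is a node of $Y$, because then $r\in\{5,10,15\}$ by Lemma~\ref{lemma:pencil}. Two branches meet with multiplicity at least $1$ at a smooth point of $Y$, and at least $\frac{1}{2}$ at a node. So the local intersection number $(Z\cdot Z^\prime)_P$ is at least $b^2\geqslant b$ in the first case, and at least $b^2/2\geqslant b$ in the second. Summing over the orbit of $P$, we obtain $Z\cdot Z^\prime\geqslant rb\geqslant 12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
First let $X=X_5$. No four points of $\Sigma_5$ are coplanar, so a general point of $\P^3$ lies on a unique twisted cubic through $\Sigma_5$. These cubics are the fibers of an $\A_5$-equivariant rational map to a surface. On a general one, the right hand side of \eqref{equation:X} is a binary form of degree $12$ divisible by the square of a quintic form. Hence all components of its preimage in $X$ are rational curves. Resolve the induced map from $X$ to the surface equivariantly, and run the relative $\A_5$-Minimal Model Program. The result is an $\A_5$-Mori fiber space with two-dimensional base, so $X_5$ is not $\A_5$-birationally superrigid.

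Now let $X\ne X_5$. By Theorem~\ref{theorem:NF}, it is enough to show that a center $C$ as in Theorem~\ref{theorem:local} cannot exist. Note that the $\A_5$-translates of such a center are again such centers.

\emph{Suppose that $C$ is a curve.} Let $Z$ be the union of its translates, and put $d=H\cdot Z$. Theorem~\ref{theorem:local}(i) gives
$$
2n^2=H\cdot D_1\cdot D_2>\frac{n^2}{4}d,
$$
so that $d<8$. Take $Z^\prime$, $Y$, and $k$ from Lemma~\ref{lemma:mirror}. Since $\mathcal{D}$ is mobile and invariant, and $D_1$ is general, we can write
$$
D_1\vert_Y=mZ+m^\prime Z^\prime+\Omega,
$$
where $m>\frac{n}{2}$, $m^\prime\geqslant 0$, and $\Omega$ is an effective divisor containing no component of $Z+Z^\prime$. Interchanging $Z$ and $Z^\prime$ if $m^\prime>m$, we may assume in addition that $m\geqslant m^\prime$. Then
\begin{align*}
0\leqslant\Omega\cdot Z^\prime&=(n-km^\prime)d-(m-m^\prime)Z\cdot Z^\prime\\
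&\leqslant(n-2m^\prime)d-2(m-m^\prime)d=(n-2m)d<0,
\end{align*}
a contradiction.

\emph{Suppose that $C$ is a smooth point of $X$.} Since $W_4$ is irreducible, the orbit of $C$ contains four points $P_1,\ldots,P_4$ whose images span $\P^3$. The quadrics through these images have no other common points. Hence the pull-back $M$ of a general such quadric contains no component of $D_1\cdot D_2$, and Theorem~\ref{theorem:local}(ii) gives the contradiction
$$
4n^2=M\cdot D_1\cdot D_2\geqslant\sum_{i=1}^{4}\mathrm{mult}_{P_i}(D_1\cdot D_2)>4n^2.
$$

\emph{Suppose that $C$ is a node.} The nodes form one orbit, so by Theorem~\ref{theorem:local}(iii) the proper transform of $D_1$ on $\widetilde{X}$ satisfies $\widetilde{D}_1\sim_{\Q}nH-sE$ with $s>\frac{n}{2}$. Since $X\ne X_5$, one of the points \eqref{equation:nodes} is a node of $S(\lambda)$. It satisfies $x_1+x_2\ne 0$, $x_1\ne x_2$, and $x_3\ne x_4$. Therefore, its orbit under the group generated by $(1\,2)$ and $(3\,4)$ has the form $[u\pm v\pm v^\prime]$ with $u,v,v^\prime$ linearly independent. These are four coplanar nodes, no three of them on a line. Let $\gamma$ be a general conic through them.

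The threefold $\widetilde{X}$ is a double cover of the blow up of $\P^3$ at the nodes of $S(\lambda)$, and $E$ is the pull-back of the exceptional divisor. Let $\Gamma\subset\widetilde{X}$ be the pull-back of the proper transform of $\gamma$. Then $H\cdot\Gamma=4$ and $E\cdot\Gamma\geqslant 8$. The conic $\gamma$ moves in a pencil, while the base locus of $\mathcal{D}$ contains only finitely many curves. So $\widetilde{D}_1$ contains no component of $\Gamma$, and
$$
0\leqslant\widetilde{D}_1\cdot\Gamma\leqslant 4n-8s<0.
$$
This contradiction completes the proof.
\end{proof}

\end{document}
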